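\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,fullpage}

\title[The Gysin sequence for arbitrary weights]{Topological and Algebraic Gysin Sequences for Quantum Lens Spaces with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gysin sequence, quantum lens spaces, algebraic K-theory, K-regularity}
\subjclass[2020]{46L85; 19D35; 58B34}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\N}{\mathbb{N}}
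\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pq}{\mathbb{P}_q}
\newcommand{\Lq}{\mathrm{L}_q}
\newcommand{\Sq}{\mathrm{S}^{2n+1}_q}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{abstract}
We construct a Gysin sequence for every weighted quantum lens space over the corresponding quantum weighted projective space. There is no condition on the weights or on the order of the cyclic group, so the fibration need not be principal. The sequence is exact for the $C^*$-algebras and also, in all degrees, for the algebraic K-theory of the coordinate algebras. The coordinate algebra of a quantum lens space is shown to be K-regular, even when it is singular. We compute its K-groups and its Hochschild and cyclic homology, and prove that its $K_0$ is that of the $C^*$-algebra. For quantum weighted projective spaces the last statement is false: we give an example with uncountable algebraic $K_0$.
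\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

The subject of this paper is the Gysin sequence of Arici, Brain and Landi \cite[\S5]{ABL}. It computes the K-theory of the $C^*$-algebra of a quantum lens space from that of a quantum projective space, when all the weights are equal to one. We extend it to all quantum lens spaces, and we lift it from the $C^*$-algebras to the algebraic K-theory of the coordinate algebras.

Weighted quantum lens spaces were introduced in \cite{HS03}. Their $C^*$-algebras are graph algebras \cite{HS03,BS,GZ}, which determines their topological K-groups abstractly. The sequence of \cite{ABL} was extended to all principal circle actions in \cite{AKL}, by means of Pimsner algebras; Exel's earlier sequence \cite{Ex} covers semi-saturated actions. Weighted lens spaces were exhibited as principal bundles in \cite{AKL,BF,DL}, and their Gysin sequences were studied in \cite{AKL,Ar}, in cases where every weight divides the order of the cyclic group. The K-theory of the base was computed in \cite{BS} under a coprimality assumption.

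On the algebraic side, a strongly $\Z$-graded ring has a sequence of Gysin type up to twisted Nil groups \cite{Hu}, and there is a similar sequence for Leavitt path algebras \cite{ABC}. The coordinate algebras of quantum weighted projective lines were treated in a homotopy invariant bivariant theory in \cite{GV}. For general weights two difficulties remain. The circle action is not semi-saturated, and the coordinate algebras can have infinite global dimension, so that Nil groups cannot be discarded on grounds of regularity.

Fix positive integers $n,r$ and $m=(m_0,\dots,m_n)$, and let $0<q<1$. Let the circle act on the quantum sphere $\Sq$ with weights $m$. The quotient by the circle is the \emph{quantum weighted projective space} $\Pq=\Pq(m)$, and the quotient by the subgroup $\Z_r$ is the \emph{quantum lens space} $\Lq=\Lq(r;m)$. Put
\begin{equation}\label{data}
d_i:=\gcd(m_0,\dots,m_i),\qquad r_i:=\lcm(r,d_i),\qquad \pi_i:=\prod_{h<i}(1-t^{m_h}),
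\end{equation}
and $\Sigma_i:=\{0,d_i,2d_i,\dots,m_i-d_i\}$. Let $\Lambda$ be the subgroup of $\Z[t^{\pm1}]/(\pi_{n+1})$ with basis $t^s\pi_i$, where $0\le i\le n$ and $s\in\Sigma_i$. It will be identified with $K_0(C(\Pq))$. In place of the Euler class we use the endomorphism of $\Lambda$ given on this basis by
\begin{equation}\label{euler}
\alpha(t^s\pi_i):=(1-t^{r_i})\,t^s\pi_i .
\end{equation}
Write $j$ for the inclusion of functions on $\Pq$ into functions on $\Lq$. Our main result combines Theorems~\ref{reg}, \ref{top} and \ref{alg}.

\begin{thm*}
The following hold for all $n$, $r$ and $m$.
\begin{enumerate}
\item There is an exact sequence
$$
0\to K_1(C(\Lq))\xrightarrow{\Ind}K_0(C(\Pq))\xrightarrow{\ \alpha\ }K_0(C(\Pq))\xrightarrow{\ j_*\ }K_0(C(\Lq))\to0 .
$$
\item It lifts to a long exact sequence in the algebraic K-theory of the coordinate algebras,
$$
\cdots\to K_{p+1}(\A(\Lq))\xrightarrow{\Ind}K_p(\A(\Pq))\xrightarrow{\ \alpha\ }K_p(\A(\Pq))\xrightarrow{\ j_*\ }K_p(\A(\Lq))\to\cdots .
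$$
\item The algebra $\A(\Lq)$ is K-regular. The map $K_p(\A(\Lq))\to K_p(C(\Lq))$ is bijective for $p=0$ and surjective for $p=1$.
\end{enumerate}
\end{thm*}

For $m=(1,\dots,1)$ the first statement recovers the sequence of \cite{ABL}. In general, $K_0(C(\Lq))$ is generated by the pull-backs of explicit modules over the coordinate algebra of the base. If $K_0(C(\Lq))\simeq\Z^b\oplus G$ with $G$ finite, we obtain
\begin{equation}\label{formula}
K_p(\A(\Lq))\simeq K_p(\C)^b\oplus K_{p-1}(\C)^b\oplus
\begin{cases}G& p\ge0\text{ even},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
The same argument handles K-theory with coefficients in any algebra, as well as Hochschild and cyclic homology.

There are two limits to the third statement. K-regularity fails at $q=1$ (Example~\ref{classical}). The comparison in $K_0$ fails for the base: the group $K_0(\A(\Pq(12,1,3,3)))$ is uncountable (Theorem~\ref{huge}).

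The proof of the first statement follows the strategy of \cite{ABL}, which is to find a basis of partial isometries for the K-theory of a mapping cone. Two further ideas give the algebraic statements. One is a version of Kashiwara's lemma for $D$-modules, which provides an algebraic counterpart of the quantum double suspension of \cite{HS02}. The other is that, on each resulting piece of a lens space, a contraction onto a circle is an \emph{inner} automorphism. The Witt vector module structures of Stienstra and Weibel \cite{St,We81} then show that the singularities contribute nothing to K-theory.

\subsubsection*{Notation}
Algebras are over $\C$ and modules are right modules. We write $\A(-)$ for coordinate algebras and $C(-)$ for $C^*$-algebras. The symbol $K$ means topological K-theory for the latter, and non-connective algebraic K-theory otherwise, in particular in $K_p(\C)$. The shift of a graded module is given by $M\sh{s}_k=M_{k-s}$.

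\section{Mapping cones and algebraic K-theory}

We collect the general facts that we need.

\subsection{Mapping cones}\label{cones}
For an inclusion of $C^*$-algebras $F\subseteq A$, let $M(F,A)$ be the algebra of paths in $A$ from $0$ to a point of $F$. There is an exact sequence
\begin{equation}\label{six}
K_1(F)\to K_1(A)\xrightarrow{\partial}K_0(M(F,A))\xrightarrow{\mathrm{ev}_*}K_0(F)\to K_0(A)\to K_1(M(F,A))\to K_1(F).
\end{equation}
A partial isometry $v$ over $A$, with $v^*v$ and $vv^*$ over $F$, has a class in $K_0(M(F,A))$, and $\mathrm{ev}_*[v]=[v^*v]-[vv^*]$. These classes are additive under composition and vanish for $v$ over $F$. If $v^*v=vv^*$, then $[v]$ is, up to sign, the boundary of the class of $v$ in $K_1(A)$; see \cite[\S2]{Pu}.

Similarly, let $j:\sC\to\tilde\sC$ be a functor of dg categories. A triple $(M,M',\theta)$, with $\theta:jM\simeq jM'$, has a class in $\pi_0\fib(K(\sC)\to K(\tilde\sC))$ lying over $[M]-[M']$, with the same formal properties. The comparison map from algebraic to topological K-theory takes the triple defined by a partial isometry $v$ to $[v]$.

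\subsection{Algebraic theories}
Throughout, $E$ is one of the following functors from $\C$-linear dg categories to spectra: $K(R\otimes-)$ for a unital algebra $R$, homotopy K-theory $KH$, Hochschild homology $HH$, or cyclic homology $HC$, the last two taken over $\C$. For an algebra $B$ we put $E(B)=E(\Perf B)$, and $NE(B)$ is the fibre of evaluation at zero, $E(B[w])\to E(B)$. We use two standard properties; see \cite[\S5]{Ke}, \cite{CT} and \cite[Ch.~IV, V]{We13}.
\begin{itemize}
\item[(E1)] $E$ is Morita invariant and sends exact sequences $\sC'\to\sC\to\sC''$ to fibre sequences. Exactness means that the first functor is fully faithful and the second identifies the Verdier quotient with $\sC''$, up to direct summands.
\item[(E2)] There are natural products $K(\sC)\wedge E(\C)\to E(\sC)$. The products with $[1]\in K_0$ and $[w]\in K_1$, together with the inclusions of $\C[w]$ and $\C[w^{-1}]$, give
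$$
E_p(\C)\oplus E_{p-1}(\C)\oplus NE_p(\C)^2\simeq E_p(\C[w^{\pm1}]).
$$
\end{itemize}
By (E1), inner automorphisms of $B$ act trivially on $E_*(B)$.

We write $K^\nil$ for the fibre of $K\to KH$. An algebra $B$ is \emph{K-regular} if $K(B)\simeq K(B[w_1,\dots,w_k])$ for all $k$, and then $K^\nil(B)=0$. Regular noetherian rings are K-regular.

Suppose that $B$ is $\N$-graded, with part $B^\circ$ in degree zero. Put $E^+_*(B):=\ker(E_*(B)\to E_*(B^\circ))$, and let $\theta_\lambda$ be the automorphism which multiplies degree $l$ by $\lambda^l$.

\begin{lem}\label{scale}
If $\lambda\in\C^\times$ is not a root of unity, then $1-\theta_\lambda$ is bijective on $E_*^+(B)$. Moreover $KH_*^+(B)=0$, and $K_*^+(B)=0$ if $B$ is regular noetherian.
\end{lem}

This is a consequence of \cite{St,We81}; the deduction is in App.~\ref{appA}.

\section{Quantum weighted projective spaces}

\subsection{Functions on quantum weighted projective spaces}\label{fun}
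For $0\le i\le n+1$, let $\cE^i$ be the unital $*$-algebra generated by $z_i,\dots,z_n$ with the relations
\begin{equation}\label{rel}
z_hz_k=q^{-1}z_kz_h\ \ (h<k),\qquad z_h^*z_k=qz_kz_h^*\ \ (h\ne k),\qquad [z_h^*,z_h]=(1-q^2)Y_{h+1},
\end{equation}
where $Y_h:=\sum_{k\ge h}z_kz_k^*$. This is a quantum Euclidean space. It is an iterated Ore extension of $\C$, hence noetherian of finite global dimension. Descending induction on $i$ shows that $Y_i$ is central in $\cE^i$. Put $\cS^i:=\cE^i/(Y_i-1)$. Then $\cS:=\cS^0$ is the algebra $\A(\Sq)$ of \cite{VS}, while $\cS^n=\C[z_n^{\pm1}]$ and $\cS^{n+1}=0$.

The word \emph{degree} refers to the grading $\deg z_h=m_h=-\deg z_h^*$. The algebra $\cE^i$ has a second grading, by \emph{length}, in which all $z_h$ and $z_h^*$ have length one. We set
$$
\LL_k:=\cS_{-k}=\cS\sh{k}_0,\qquad \A(\Pq):=\LL_0 .
$$

Fix $i\le n$ and abbreviate $x=z_i$, $y=z_i^*$, $Y=Y_{i+1}$ and $\cE=\cE^{i+1}$. Let $\sigma$ be the automorphism of $\cE$ which multiplies length $l$ by $q^l$. Then $\cS^i$ is generated over $\cE$ by $x$ and $y$, subject to
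\begin{equation}\label{gwa}
ax=x\sigma(a),\qquad ya=\sigma(a)y\quad(a\in\cE),\qquad xy=1-Y,\qquad yx=1-q^2Y .
\end{equation}
Thus $\cS^i$ is a generalized Weyl algebra, and it is free over $\cE$ with basis $1,x^k,y^k$, $k\ge1$ \cite{Ba}. From \eqref{gwa} we get
\begin{equation}\label{powers}
y^kx=(1-q^{2k}Y)y^{k-1},\qquad y^kx^k=\prod_{h=1}^{k}(1-q^{2h}Y),\qquad x^ky^k=\prod_{h=0}^{k-1}(1-q^{-2h}Y).
\end{equation}

Let $\cT^i$ be the skew Laurent ring $\cE[x^{\pm1}]$ with $ax=x\sigma(a)$. It is graded by degree, and also by length if $x$ is given length zero. A polynomial in $Y$ with constant term one is not a zero divisor in $\cE$, as one sees from the terms of least length. Hence $y\mapsto x^{-1}(1-Y)$ embeds $\cS^i$ in $\cT^i$, and $\cT^i=\bigcup_kx^{-k}\cS^i$.

\subsection{Line bundles}

\begin{lem}\label{period}
If $M$ is a graded $\cS^i$-module and $M_s=0$, then $M_{s\pm m_i}=0$.
\end{lem}

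\begin{proof}
We use descending induction on $i$. For $i=n$ the element $x$ is invertible, so let $i<n$.

The subspace $M'=\{v\in M: vx=0\}$ is stable under $\cE$, and $Y=1$ on it. It is therefore a graded $\cS^{i+1}$-module. By \eqref{powers}, multiplication by $y^k$ is injective on $M'$, so $M'_{s+km_i}=0$ for all $k\ge0$. Take $k=m_{i+1}-1$ and apply the induction hypothesis $m_i$ times. This gives $M'_{s-m_i}=0$. But $M_{s-m_i}\subseteq M'$, since $M_s=0$.

Likewise $q^2Y=1$ on $M''=\{v\in M:vy=0\}$, which becomes an $\cS^{i+1}$-module after rescaling the generators by $q$. Multiplication by $x^k$ is injective on $M''$, and the same argument gives $M_{s+m_i}=0$.
\end{proof}

\begin{prop}\label{line}
For $s\in m_i\Z$, the module $\cS^i\sh{s}$ is a graded direct summand of a finite sum of copies of $\cS^i$. Moreover $\LL_k\LL_{-k}=\LL_0$ if and only if $m_0\mid k$.
\end{prop}

\begin{proof}
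Divide $\cS^i\sh{s}$ by the submodule generated in degree zero. By Lemma~\ref{period} the quotient vanishes in degree $s$, where its generator lies, so it is zero. This proves the first claim, and also that $1\in\LL_k\LL_{-k}$ when $m_0\mid k$. If $m_0\nmid k$, then $\LL_k$ is killed by the character with $z_0\mapsto1$ and $z_h\mapsto0$ for $h>0$.
\end{proof}

\subsection{Coordinate subspaces}
For a graded algebra $S$, let $\sP(S,d)$ be the thick subcategory of the derived category of graded $S$-modules generated by the $S\sh{s}$ with $s\in d\Z$, with its usual dg enhancement. Taking degree zero parts identifies $\sP(S,0)$ with $\Perf(S_0)$. With $d_{-1}=0$, Prop.~\ref{line} gives
\begin{equation}\label{Ci}
\sC_i:=\sP(\cS^i,d_i)=\sP(\cS^i,d_{i-1}),\qquad \sC_0=\Perf\A(\Pq).
\end{equation}
We put $\sC_{n+1}=0$. Multiplication by $x$ is an isomorphism $\cT^i\sh{s+m_i}\to\cT^i\sh{s}$. Hence $\sP(\cT^i,d_i)=\Perf B_i$, where
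$$
B_i:=\{(b_{ss'})_{s,s'\in\Sigma_i}: b_{ss'}\in\cT^i_{s'-s}\}.
$$
This algebra is graded by length, and $B_i^\circ=\C^{\Sigma_i}$. The projection $B_i\to B_i^\circ$ corresponds to base change along $\cT^i\to\C[x^{\pm1}]$.

\begin{prop}\label{strata}
There is an exact sequence $\sC_{i+1}\to\sC_i\to\Perf B_i$. The first functor is the tensor product with $\cN=\cS^i/x\cS^i$, and the second is base change to $\cT^i$.
\end{prop}

\begin{proof}
By \eqref{gwa}, $\cN=\bigoplus_{k\ge0}\cS^{i+1}y^k$ is an $\cS^{i+1}$-$\cS^i$-bimodule, free on the left. As a right module it has the resolution
\begin{equation}\label{res}
0\to\cS^i\sh{m_i}\xrightarrow{\ x\ }\cS^i\to\cN\to0 .
\end{equation}
So $\cN\sh{s}\in\sC_i$ for $s\in d_i\Z$, and by \eqref{Ci} the first functor is well defined.

By \eqref{res}, $\mathrm{RHom}(\cN\sh{s},\cN)$ is the complex $\cN_s\to\cN_{s+m_i}$ given by right multiplication by $x$. By \eqref{powers} this map sends $ay^k$ to $(1-q^{2k})ay^{k-1}$. It is onto, with kernel $\cS^{i+1}_s$. The first functor is thus fully faithful on generators, and hence everywhere.

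We have $\mathrm{RHom}(\cN\sh{s},\cT^i)=0$ for all $s$, since $x$ is invertible in $\cT^i$. Also, $\cT^i/\cS^i$ is the union of the modules $x^{-k}\cS^i/\cS^i$, which are iterated extensions of the $\cN\sh{-hm_i}$. Therefore, for $s\in d_i\Z$, the map $\cS^i\sh{s}\to\cT^i\sh{s}$ is the Bousfield localization away from the image of $\sC_{i+1}$. By the theorem of Thomason and Neeman \cite[Thm.~2.1]{Ne}, the morphisms from $\cS^i\sh{s'}$ to $\cS^i\sh{s}$ in the Verdier quotient are given by $\mathrm{RHom}(\cS^i\sh{s'},\cT^i\sh{s})=\cT^i_{s'-s}$. This proves exactness.
\end{proof}

From now on we regard all the $\sC_i$ as subcategories of $\sC_0$. The object $\cS^i$ becomes
$$
\cN_i:=\cS/(z_0\cS+\dots+z_{i-1}\cS).
$$
For $s\in d_i\Z$, the $\A(\Pq)$-module corresponding to $\cN_i\sh{s}$ is a quotient of $\LL_s$, namely its restriction to the subspace $z_0=\dots=z_{i-1}=0$. We have shown that it has a finite resolution by finitely generated projective modules.

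\subsection{K-theory of the base}\label{base}
For $s\in\Sigma_i$ the polynomials $\pm t^s\pi_i$ are monic, of distinct degrees less than $\deg\pi_{n+1}$. They are therefore independent modulo $\pi_{n+1}$, and $\Lambda$ has rank $\ell:=\sum_im_i/d_i$. The relations
\begin{equation}\label{lattice}
t^s\pi_i-t^{s+m_i}\pi_i=t^s\pi_{i+1}\qquad(s\in d_i\Z),
\end{equation}
with $\pi_{n+1}=0$, express every $t^s\pi_i$ with $s\in d_i\Z$ in the basis. Hence they give a presentation of $\Lambda$, and \eqref{euler} does define an endomorphism of $\Lambda$.

Let $C=C(\Sq)$, let $C_k$ be its spectral subspaces, and put $F=C(\Pq)=C_0$. Let $J_i$ be the closed ideal of $C$ generated by $z_i,\dots,z_n$. By \cite{VS,HS02},
\begin{equation}\label{cells}
J_i/J_{i+1}\simeq\mathcal K(\ell^2(\N^i))\otimes C(\T).
\end{equation}
Here $z_h$ acts as a weighted shift in the direction $h$ for $h<i$, and $z_i$ acts as $q^{k_0+\dots+k_{i-1}}\otimes\zeta$, where $\zeta$ is the coordinate of $\T$. With $\varepsilon_{kk'}$ the matrix units, $\varepsilon_{kk'}\otimes\zeta^a$ has degree $m\cdot(k-k')+am_i$. The numbers $m\cdot k=\sum_{h<i}m_hk_h$ exhaust $d_i\Z/m_i\Z$. Consequently $(F\cap J_i)/(F\cap J_{i+1})$ is a direct sum of algebras of compact operators, indexed by $\Sigma_i$.

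We next construct projections. In $C$ the element $z_0^*z_0=1-q^2Y_1$ is invertible, so $u_0=z_0(z_0^*z_0)^{-1/2}$ is an isometry. By \eqref{gwa}, the projection $f_1=1-u_0u_0^*$ commutes with $\cE^1$ and satisfies $f_1z_0=0$ and $f_1Y_1=f_1$. So $\cS^1$ maps to $f_1Cf_1$, and we may repeat the construction there. We obtain projections $1=f_0\ge\dots\ge f_{n+1}=0$, with $f_i\in F\cap J_i$, such that the polar part $u_i\in C_{m_i}$ of $f_iz_i$ satisfies
\begin{equation}\label{ui}
u_i^*u_i=f_i,\qquad u_iu_i^*=f_i-f_{i+1}.
\end{equation}
The image of $f_i$ in \eqref{cells} is $\varepsilon_{00}\otimes1$.

Let $s\in d_i\Z$. For $h\ge i$ we have $s\in d_h\Z$, so each $\varepsilon_{kk}\otimes1$ in $J_h/J_{h+1}$ is of the form $\psi^*\psi$ with $\psi$ of degree $s$. Hence the closed span of $C_s^*C_s$ contains $F\cap J_i$, and in particular $f_i$. There is thus a finite column $\Psi_{i,s}$ with entries in $C_s$ and $\Psi_{i,s}^*\Psi_{i,s}=f_i$. Put
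$$
P_{i,s}:=\Psi_{i,s}\Psi_{i,s}^* .
$$
Two choices of the column differ by a partial isometry over $F\cap J_i$.

\begin{prop}\label{Ktop}
The map $t^s\pi_i\mapsto[P_{i,s}]$ is an isomorphism $\Lambda\simeq K_0(C(\Pq))$, and $K_1(C(\Pq))=0$.
\end{prop}

\begin{proof}
By \eqref{ui} we may choose $\Psi_{i,s+m_i}=\Psi_{i,s}u_i$ and $\Psi_{i+1,s}=\Psi_{i,s}f_{i+1}$. The relations \eqref{lattice} follow. Modulo $J_{i+1}$ we may replace $\Psi_{i,s}$ by $\varepsilon_{k0}\otimes\zeta^a$, where $m\cdot k+am_i=s$. So $P_{i,s}$ becomes equivalent to a minimal projection of the summand indexed by $s$. The six term sequences of the filtration $F\cap J_i$ give the result.
\end{proof}

By \eqref{res}, the classes $[\cN_i\sh{s}]$ also satisfy \eqref{lattice}, and so define a map $\Lambda\to K_0(\A(\Pq))$. Let $\sD_i$ be the product of copies of $\Perf\C$ indexed by the pairs $(h,s)$ with $h\ge i$ and $s\in\Sigma_h$. The objects $\cN_h\sh{s}$ define a functor $\sD_i\to\sC_i$.

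\begin{prop}\label{Kalg}
The functors $\sD_i\to\sC_i$ induce equivalences on $KH$, and
\begin{equation}\label{split}
K_p(\A(\Pq))=\big(\Lambda\otimes K_p(\C)\big)\oplus K_p^\nil(\A(\Pq)).
\end{equation}
If $m_0=1$, the second summand is zero. If $m_0\mid r$, then $1-\sh{r}$ is bijective on it.
\end{prop}

\begin{proof}
The composite $\sD_i/\sD_{i+1}\to\Perf B_i\to\Perf B_i^\circ$ is an equivalence, and $KH(B_i)\simeq KH(B_i^\circ)$ by Lemma~\ref{scale}. The first claim follows from Prop.~\ref{strata} by descending induction. Since $K(\sD_0)\simeq KH(\sD_0)$, we obtain \eqref{split}.

By Prop.~\ref{strata} and the five lemma, the other claims may be checked on the groups $K_*^\nil(B_i)=K_*^+(B_i)$. If $d_i=1$, then $B_i$-modules are the same as graded $\cT^i$-modules. So $B_i$ is regular noetherian and $K_*^+(B_i)=0$.

If $m_0\mid r$, the shift $\sh{r}$ preserves every $\sC_i$. Multiplication by $x$ identifies the shift $\sh{m_i}$ on $\Perf B_i$ with the functor induced by conjugation by $x$, which is $\theta_{q^{\pm1}}$. So $1-\sh{r}^{m_i}$ is bijective on $K_*^+(B_i)$ by Lemma~\ref{scale}. The same then holds for its factor $1-\sh{r}$.
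\end{proof}

\section{Quantum lens spaces}

\subsection{Functions and pull-backs}\label{lens}
The coordinate algebra of the quantum lens space is
$$
\A(\Lq):=\bigoplus_{k\in\Z}\LL_{rk},
$$
and its closure is $A=C(\Lq)=C^{\Z_r}$. By Prop.~\ref{line}, this sum defines a principal circle bundle over $\Pq$ exactly when $m_0\mid r$. Otherwise the action is not even semi-saturated: in the quotient $z_1=\dots=z_n=0$ the algebra is generated by a unitary of degree $r_0>r$.

Define $\tilde\sC_i$ and $\tilde B_i$ in the same way as $\sC_i$ and $B_i$, but reading all degrees modulo $r$. Formula \eqref{Ci} and the proof of Prop.~\ref{strata} are unchanged. We get exact sequences
\begin{equation}\label{strata2}
\tilde\sC_{i+1}\to\tilde\sC_i\to\Perf\tilde B_i,\qquad\text{with}\quad\tilde\sC_0=\Perf\A(\Lq).
\end{equation}
Reduction of the grading maps the sequences of Prop.~\ref{strata} to these. On $\sC_0$ it is the pull-back along $j$, and we denote it by $j$ throughout.

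Put
$$
c_i:=\frac{\gcd(r,m_i)}{\gcd(r,d_i)},\qquad e_i:=\frac{r}{\gcd(r,m_i)},\qquad c:=\sum_ic_i .
$$
Translation by $r_i$ permutes $\Sigma_i\simeq d_i\Z/m_i\Z$. Since $(r\Z+m_i\Z)\cap d_i\Z=r_i\Z+m_i\Z$, two elements lie in the same cycle if and only if they are congruent modulo $\gcd(r,m_i)$. There are $c_i$ cycles, and their common size $a_i$ satisfies
\begin{equation}\label{cycle}
a_ir_i=\lcm(r,m_i)=e_im_i .
\end{equation}

The $(s,s')$ entry of $\tilde B_i^\circ$ is spanned by the powers $x^k$ with $km_i\equiv s'-s$ modulo $r$. Hence
\begin{equation}\label{Bcirc}
\tilde B_i^\circ\simeq\mathrm M_{a_i}(\C[w^{\pm1}])^{c_i},\qquad w=x^{e_i},
\end{equation}
with one factor for each cycle. In the same way, \eqref{cells} shows that $(A\cap J_i)/(A\cap J_{i+1})$ has one summand for each cycle, isomorphic to the tensor product of an algebra of compact operators with $C^*(\zeta^{e_i})$.

\subsection{K-regularity}
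The following is the step at which lens spaces behave better than projective spaces.

\begin{prop}\label{inner}
The projection $\tilde B_i\to\tilde B_i^\circ$ induces an equivalence $E(\tilde B_i)\simeq E(\C[w^{\pm1}])^{c_i}$.
\end{prop}

\begin{proof}
The element $x^r$ has degree zero modulo $r$. So the diagonal matrix with all entries $x^r$ is a unit of $\tilde B_i$. By \eqref{gwa}, conjugation by this unit is $\theta_{q^r}$ for the grading by length. Thus $1-\theta_{q^r}$ is zero on $E_*^+(\tilde B_i)$. It is also bijective, by Lemma~\ref{scale}. Hence $E_*^+(\tilde B_i)=0$.
\end{proof}

\begin{thm}\label{reg}
For all $n,r,m$ the algebra $\A(\Lq)$ is K-regular. Moreover $K(\tilde\sC_i)\simeq KH(\tilde\sC_i)$ for all $i$.
\end{thm}

\begin{proof}
Consider the natural maps from $K$ to $K(\C[w_1,\dots,w_k]\otimes-)$ and to $KH$. They are equivalences for the regular ring $\C[w^{\pm1}]$. By Prop.~\ref{inner} they are equivalences for each $\tilde B_i$, and by \eqref{strata2} for each $\tilde\sC_i$.
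\end{proof}

\section{The Gysin sequence for arbitrary weights}

\subsection{Construction of the sequence}
By Prop.~\ref{Ktop}, formula \eqref{euler} defines $\alpha$ on $K_0(C(\Pq))$. On $K_p(\A(\Pq))$ we let $\alpha$ act as $\alpha\otimes1$ on the first summand of \eqref{split}, and as the identity on the second.

Suppose that $m_0\mid r$. Then $r_i=r$ for all $i$, and on $\Lambda$ the map $\alpha$ is multiplication by $1-t^r$. The shift $\sh{r}$ on $\sC_0$ is the tensor product with the line bundle $\LL_r$, so this is multiplication by its Euler class. (In \cite{ABL}, where left modules are used, the class $t^r=[P_{0,r}]$ is written $[\LL_{-r}]$.) In general, $r_i$ is the least positive degree occurring in $(A\cap J_i)/(A\cap J_{i+1})$, and $\alpha$ combines the Euler classes of these subquotients.

\subsection{The mapping cone and the topological sequence}
For $s\in d_i\Z$ put
$$
v_{i,s}:=\Psi_{i,s+r_i}\Psi_{i,s}^* .
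$$
Its entries have degree $r_i$ and lie in $A\cap J_i$. It is a partial isometry from $P_{i,s}$ to $P_{i,s+r_i}$, whose class does not depend on the choice of the columns.

\begin{prop}\label{basis}
One has $K_1(M(F,A))=0$. The classes $[v_{i,s}]$, with $0\le i\le n$ and $s\in\Sigma_i$, are a basis of $K_0(M(F,A))$.
\end{prop}

\begin{proof}
Filter $M(F,A)$ by the ideals $M(F\cap J_i,A\cap J_i)$. Taking fixed points and taking mapping cones are exact operations. It is therefore enough to prove the corresponding statement for the $i$-th subquotient. This is a direct sum over the cycles in $\Sigma_i$. For the summand $M$ belonging to one cycle, \eqref{six} reads
$$
0\to\Z\xrightarrow{\partial}K_0(M)\to\Z^{a_i}\xrightarrow{\mathrm{sum}}\Z\to K_1(M)\to0 .
$$
So $K_1(M)=0$.

In the subquotient we may take $\Psi_{i,s}=\varepsilon_{k0}\otimes\zeta^a$, with $k$ depending only on $s$ modulo $m_i$. Then $v_{i,s}$ also depends only on $s$ modulo $m_i$. The $a_i$ classes of the cycle map to the successive differences of the basis vectors of $\Z^{a_i}$. Any $a_i-1$ of these differences are a basis of the kernel of the sum. By \eqref{cycle}, the sum of all $a_i$ classes is the class of
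$$
\Psi_{i,s+a_ir_i}\Psi_{i,s}^*=\varepsilon_{kk}\otimes\zeta^{e_i},
$$
which generates the image of $\partial$. Hence the $a_i$ classes are a basis of $K_0(M)$.
\end{proof}

Identify $K_0(M(F,A))$ with $K_0(F)$ by $[v_{i,s}]\mapsto[P_{i,s}]$ for $s\in\Sigma_i$, and let $\Ind$ be the composite of $\partial$ with this identification.

\begin{thm}\label{top}
For all $n,r,m$ the sequence
$$
0\to K_1(C(\Lq))\xrightarrow{\Ind}K_0(C(\Pq))\xrightarrow{\ \alpha\ }K_0(C(\Pq))\xrightarrow{\ j_*\ }K_0(C(\Lq))\to0
$$
is exact.
\end{thm}

\begin{proof}
For $s\in\Sigma_i$ we have $\mathrm{ev}_*[v_{i,s}]=[P_{i,s}]-[P_{i,s+r_i}]=\alpha[P_{i,s}]$. Now use \eqref{six}, together with $K_1(F)=0=K_1(M(F,A))$.
\end{proof}

\subsection{Exactness of the algebraic sequence}
We first treat all the theories $E$ at once.

\begin{thm}\label{general}
For all $n,r,m$ there is a fibre sequence
$$
E(\C)^\ell\oplus\Omega NE(\C)^{2c}\xrightarrow{\ (\alpha,0)\ }E(\C)^\ell\longrightarrow E(\A(\Lq)).
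$$
Here $\alpha$ acts through its integer matrix, and the second map is the product with the classes $j_*[\cN_i\sh{s}]$, $s\in\Sigma_i$.
\end{thm}

\begin{proof}
Put
$$
X_i^E:=\fib\big(E(\sD_i)\to E(\tilde\sC_i)\big),\qquad Z_i^E:=\fib\big(E(B_i^\circ)\to E(\tilde B_i^\circ)\big).
$$
By \eqref{strata2} and Prop.~\ref{inner} there are fibre sequences $X_{i+1}^E\to X_i^E\to Z_i^E$. We shall construct maps
$$
\kappa_i:E(\C)^{\Sigma_i}\oplus\Omega NE(\C)^{2c_i}\to X_i^E
$$
whose composites to $Z_i^E$ are equivalences.

Since $r\mid r_i$, the modules $\cN_i\sh{s}$ and $\cN_i\sh{s+r_i}$ become equal when the grading is reduced modulo $r$. This gives a class
$$
\mathsf v_{i,s}:=[\cN_i\sh{s},\cN_i\sh{s+r_i},\mathrm{id}]\in\pi_0\fib\big(K(\sC_i)\to K(\tilde\sC_i)\big).
$$
By Theorem~\ref{reg} and Prop.~\ref{Kalg},
$$
X_i^K\simeq X_i^{KH}\simeq\fib\big(KH(\sC_i)\to KH(\tilde\sC_i)\big),
$$
so $\mathsf v_{i,s}$ determines an element of $\pi_0X_i^K$. On $E(\C)^{\Sigma_i}$, let $\kappa_i$ be the product with these elements.

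Next choose one $s$ in each cycle. Left multiplication by $x^{e_i}$ and by $y^{e_i}$ are endomorphisms of $\cS^i\sh{s}$ in $\tilde\sC_i$. Each of them defines a functor $\Perf\C[w]\to\tilde\sC_i$, and hence a map
$$
\Omega NE(\C)\to\Omega E(\tilde\sC_i)\to X_i^E .
$$
These are the remaining components of $\kappa_i$. Over $\tilde B_i^\circ$ the two endomorphisms become $w$ and $w^{-1}$.

By \eqref{Bcirc}, $Z_i^E$ is a sum over the cycles. For one summand $Z$, property (E2) gives an exact sequence
$$
0\to E_p(\C)\oplus NE_{p+1}(\C)^2\to\pi_pZ\to\ker\big(\Z^{a_i}\xrightarrow{\mathrm{sum}}\Z\big)\otimes E_p(\C)\to0 .
$$
The first copy of $E_p(\C)$ is embedded by the product with the boundary of $[w]$. The two copies of $NE_{p+1}(\C)$ are accounted for by the last components of $\kappa_i$.

After base change to $T=\C[x^{\pm1}]$, the class $\mathsf v_{i,s}$ depends only on $s$ modulo $m_i$, because multiplication by $x$ is an isomorphism of triples. The $a_i$ classes of the cycle map to the successive differences in $\Z^{a_i}$. By \eqref{cycle} their sum is
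$$
[T\sh{s},T\sh{s+e_im_i},\mathrm{id}]=[T\sh{s},T\sh{s},w^{\pm1}],
$$
which is the boundary of $[w]$ up to sign. By the five lemma, the composite of $\kappa_i$ to $Z_i^E$ is an equivalence.

Descending induction now shows that the sum of all the $\kappa_i$ is an equivalence onto $X_0^E$. The image of $\mathsf v_{i,s}$ in $K_0(\sD_0)=\Lambda$ is $t^s\pi_i-t^{s+r_i}\pi_i$. The components on $\Omega NE(\C)$ factor through $\Omega E(\tilde\sC_0)$, so they vanish in $E(\sD_0)$. Thus $X_0^E\to E(\sD_0)$ is identified with $(\alpha,0)$.
\end{proof}

\begin{thm}\label{alg}
For all $n,r,m$ there is a long exact sequence
$$
\cdots\to K_{p+1}(\A(\Lq))\xrightarrow{\Ind}K_p(\A(\Pq))\xrightarrow{\ \alpha\ }K_p(\A(\Pq))\xrightarrow{\ j_*\ }K_p(\A(\Lq))\to\cdots .
$$
If $m_0\mid r$, it remains exact when $\alpha$ is replaced by multiplication by the Euler class $1-[\LL_r]$. Completion maps the segment with $p=0$ to the sequence of Theorem~\ref{top}. It induces an isomorphism $K_0(\A(\Lq))\simeq K_0(C(\Lq))$ and an exact sequence
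$$
0\to K_0(C(\Lq))\otimes\C^\times\to K_1(\A(\Lq))\to K_1(C(\Lq))\to0 .
$$
\end{thm}

\begin{proof}
Take $E=K$ in Theorem~\ref{general}. As $NK(\C)=0$, we obtain the required sequence with $\Lambda\otimes K_p(\C)$ in place of $K_p(\A(\Pq))$. This also defines $\Ind$. The map $j_*$ kills the second summand of \eqref{split}, because $K^\nil(\A(\Lq))=0$. So the sequence stays exact when we add this summand and let $\alpha$ act on it by any automorphism. If $m_0\mid r$, Prop.~\ref{Kalg} allows us to take $1-\sh{r}$.

We turn to the comparison. Completion is base change to the graded algebra $\hat\cS=\bigoplus_kC_k$, or to $C$ when the grading is reduced modulo $r$. By \eqref{ui} the sequences
$$
0\to f_i\hat\cS\sh{m_i}\xrightarrow{\ z_i\ }f_i\hat\cS\to f_{i+1}\hat\cS\to0
$$
are exact. Comparing them with \eqref{res}, we see by induction on $i$ that $a\mapsto f_ia$ induces an isomorphism $\cN_i\otimes^{\mathbf L}_{\cS}\hat\cS\simeq f_i\hat\cS$. Multiplication by $\Psi_{i,s}$ identifies $f_i\hat\cS\sh{s}$ with the range of $P_{i,s}$. Hence completion sends $[\cN_i\sh{s}]$ to $[P_{i,s}]$, and $\mathsf v_{i,s}$ to $[v_{i,s}]$.

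Completion also kills $K_0^\nil(\A(\Pq))$. Indeed, the map from algebraic to topological K-theory factors through $KH$, by homotopy invariance of the latter. So completion commutes with $\alpha$ and $j_*$, and both $K_0$-groups of the lens space are identified with $\coker(\alpha|_\Lambda)$.

Finally, let $\xi\in K_1(\A(\Lq))$ and write $\Ind\xi=\sum k_{i,s}t^s\pi_i$ in the basis of $\Lambda$. Consider the element $\partial\xi-\sum k_{i,s}\mathsf v_{i,s}$ of $\pi_0\fib(K(\sC_0)\to K(\tilde\sC_0))$. It vanishes in relative $KH$, so by Theorem~\ref{reg} it comes from $K_0^\nil(\A(\Pq))$. It also vanishes in $K_0(\A(\Pq))$, so it is zero by \eqref{split}. Hence completion commutes with $\Ind$. The map $K_1(\A(\Lq))\to K_1(C(\Lq))\simeq\ker(\alpha|_\Lambda)$ is therefore onto, with kernel $\coker(\alpha|_\Lambda)\otimes K_1(\C)$.
\end{proof}

\section{The K-theory of the coordinate algebras}

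Write $\coker(\alpha|_\Lambda)\simeq\Z^b\oplus G$, with $G$ finite. By Theorem~\ref{top} this group is $K_0(C(\Lq))$, and $K_1(C(\Lq))\simeq\Z^b$.

\begin{prop}\label{groups}
The groups $K_p(\A(\Lq))$ are given by \eqref{formula}. With $V=(w\C[w])^{2c}$, one has
$$
HH_p(\A(\Lq))\simeq\begin{cases}\C^b\oplus V&p=0,1,\\0&p\ge2,\end{cases}
\qquad
HC_p(\A(\Lq))\simeq\begin{cases}\C^b\oplus V&p=0,\\ \C^b&p\ge1.\end{cases}
$$
\end{prop}

\begin{proof}
Put $\alpha$ in Smith normal form. By Theorem~\ref{general}, $E(\A(\Lq))$ is the direct sum of $(E(\C)\oplus\Sigma E(\C))^b$, of $NE(\C)^{2c}$, and of the spectra $E(\C)/k$, one for each invariant factor $k$ of $G$.

By Suslin's theorem \cite{Su}, $K_p(\C;\Z/k)$ is $\Z/k$ for even $p\ge0$ and zero otherwise. This gives \eqref{formula}. For $HH$ and $HC$ the terms $E(\C)/k$ vanish. It remains to recall that $HH_*(\C)$ is $\C$ in degree zero and $HC_*(\C)$ is $\C$ in each even degree, while $NHH_*(\C)$ is $w\C[w]$ in degrees zero and one, and $NHC_*(\C)$ is $w\C[w]$ in degree zero.
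\end{proof}

For $n=r=1$ the lens space is $\mathrm{SU}_q(2)$, whose Hochschild and cyclic homology were found in \cite{MNW}.

\begin{exa}
Let $m=(1,\dots,1)$ and $u=1-t$. Then $\Lambda=\Z[u]/(u^{n+1})$, and $\alpha$ is multiplication by $1-(1-u)^r$, as in \cite[\S6]{ABL}. The generators found there are thus generators of $K_0(\A(\Lq))$, and they have the same orders in that group. For the quantum real projective space, where $r=2$, formula \eqref{formula} holds with $b=1$ and $G=\Z/2^n$.
\end{exa}

\begin{exa}
Let $m=(k,l)$ with $k$ and $l$ coprime, and let $r$ be arbitrary. Put $g=\gcd(r,l)$ and $e=r/\gcd(r,k)$, so that $g\mid e$. The basis of $\Lambda$ consists of $1$ and the $t^s\pi_1$ with $s\in\Z/l$, and
$$
\alpha(1)=\sum_{h=0}^{e-1}t^{hk}\pi_1,\qquad\alpha(t^s\pi_1)=t^s\pi_1-t^{s+r}\pi_1 .
$$
In the cokernel, the second formula makes $t^s\pi_1$ depend only on $s$ modulo $g$. The first then says that the sum of these $g$ classes has order $e/g$. Hence $b=g$, and $G$ is cyclic of order $r/(\gcd(r,k)\gcd(r,l))$. For $kl\mid r$ these are the topological K-groups found in \cite{AKL}.
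\end{exa}

\begin{exa}\label{classical}
Let $m=(2,1)$ and $r=2$. Inverting $z_0$ in $\A(\Lq)$ gives a skew Laurent ring over the singular commutative ring $\C[z_1,z_1^*]^{\Z_2}$. So $\A(\Lq)$ has infinite global dimension, although it is K-regular. At $q=1$ the algebra is commutative, of finite type and singular. It is then not K-regular, by Vorst's conjecture, proved in characteristic zero in \cite{CHW}.
\end{exa}

In view of Theorem~\ref{alg}, one would expect the algebraic and topological $K_0$ to agree for the base as well. By Props.~\ref{Ktop} and \ref{Kalg} and the proof of Theorem~\ref{alg}, the comparison map is always split surjective, and it is bijective if $m_0=1$. It is not injective in general.

\begin{thm}\label{huge}
For $m=(12,1,3,3)$ one has $K_0(C(\Pq))\simeq\Z^8$, while $K_0(\A(\Pq))$ is uncountable.
\end{thm}

The proof is in App.~\ref{appB}. By Theorem~\ref{reg}, the additional classes vanish when pulled back to any of the lens spaces over $\Pq$. The result is reminiscent of Gubeladze's projective toric varieties with huge Grothendieck group \cite{Gu}.

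\section{Final remarks and open questions}

A single integer matrix, given by \eqref{euler}, governs both the topological and the algebraic K-theory of a quantum lens space. Outside the principal case it is defined on a basis, and we do not describe it as multiplication by one class. Nor do we realize $\Ind$ there as the index of an operator.

We have not computed the groups $K_p^\nil(\A(\Pq))$ in general. They do not affect the lens spaces, but it would be interesting to know for which weights they vanish in degree zero.

The purely algebraic arguments use only that $q$ is not a root of unity. This enters in Lemma~\ref{period} and in Props.~\ref{strata} and \ref{inner}. Example~\ref{classical} shows that the statements themselves must change at $q=1$, and we leave the other roots of unity open.

\appendix

\section{Scaling automorphisms}\label{appA}

We prove Lemma~\ref{scale}. For $HH$ and $HC$, the group $E_*^+(B)$ is the direct sum of its components of weight $l>0$, and $\theta_\lambda$ acts on these by $\lambda^l$. This settles these two cases.

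In general, let $\eta:B\to B[w]$ send an element $b$ of degree $l$ to $bw^l$. Evaluating at $w=1$ and at $w=0$ shows that $\eta_*$ embeds $E_*^+(B)$ in $NE_*(B)$. This proves the two vanishing statements. The embedding intertwines $\theta_\lambda$ with the map $[\lambda]$ induced by $w\mapsto\lambda w$.

It remains to treat $K(R\otimes-)$, and replacing $B$ by $R\otimes B$ we may take $E=K$. By \cite{St} and \cite[\S3]{We81}, for every associative $\C$-algebra $B$ the groups $NK_p(B)$ are modules over the ring $W(\C)$ of big Witt vectors, and the Teichm\"uller element of $\lambda$ acts as $[\lambda]$. Under the ghost isomorphism $W(\C)\simeq\prod_{k\ge1}\C$, the element $1-[\lambda]$ becomes $(1-\lambda^k)_k$, which is a unit. So $1-[\lambda]$ is bijective on $NK_p(B)$. This extends to negative $p$, since $NK_{p-1}(B)$ is a natural summand of $NK_p(B[t^{\pm1}])$. In particular $1-\theta_\lambda$ is injective on $K_*^+(B)$.

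For surjectivity, let $\xi\in K_*^+(B)$ and put $\chi=(1-[\lambda])^{-1}\eta_*\xi$. Define two homomorphisms $B[w]\to B[w'][w]$ by
$$
\beta_1(bw^k)=b\,w'^{\,l}w^k,\qquad\beta_2(bw^k)=b\,(w'w)^k\qquad(b\text{ of degree }l).
$$
They induce maps $NK_*(B)\to NK_*(B[w'])$ which commute with $[\lambda]$, and $\beta_1\eta=\beta_2\eta$. Since $1-[\lambda]$ is injective on the target, $\beta_{1*}\chi=\beta_{2*}\chi$. Setting $w=1$ gives $\chi=\eta_*\xi'$, where $\xi'$ is the value of $\chi$ at $1$. Evaluation at $0$ shows that $\xi'\in K_*^+(B)$. As $\eta_*$ is injective, $(1-\theta_\lambda)\xi'=\xi$. \qed

\section{An uncountable Grothendieck group}\label{appB}

We prove Theorem~\ref{huge}. Here $d_0=12$ and $d_1=d_2=d_3=1$, so $\ell=8$. For $i\ge1$ the algebra $B_i$ is regular noetherian, as in the proof of Prop.~\ref{Kalg}. Hence $K_{-1}(\sC_1)=0$, and $K_0(\A(\Pq))\to K_0(B_0)$ is onto. It is enough to show that $K_0(B_0)$ is uncountable.

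\subsection{Reduction to $K_1$}
Write $\cT=\cT^0$ and $x=z_0$. Let $B$ be the algebra of matrices $(b_{ss'})_{0\le s,s'\le11}$ with $b_{ss'}\in\cT_{s'-s}$. Its modules are the graded $\cT$-modules, so it is regular noetherian. It is graded by length, and $K_1(B)=K_1(B^\circ)$ by Lemma~\ref{scale}.

Let $e=\varepsilon_{00}$, so that $eBe=B_0$, and put $\bar B=B/BeB$. By Drinfeld's construction \cite{Dr}, the quotient of $\Perf B$ by $\Perf(eBe)$ is, up to summands, $\Perf D$ for a connective dg algebra $D$ with $H_0(D)=\bar B$. For a connective dg algebra one has $K_1(D)=K_1(H_0(D))$; see \cite[Lem.~2.4]{LT}. We get an exact sequence
\begin{equation}\label{K1seq}
K_1(B^\circ)\to K_1(\bar B)\to K_0(B_0).
\end{equation}
We shall map the cokernel of the first arrow onto $\C$.

\subsection{A trace}
The algebra $\cT$ has a basis of monomials
$$
x^{k}\,Y_1^{a_1}Y_2^{a_2}Y_3^{a_3}\,z_1^{b_1}z_2^{b_2}z_3^{b_3},\qquad a_h\ge0,\quad k,b_h\in\Z,
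$$
where a negative power of $z_h$ stands for a power of $z_h^*$. It is graded by $(k,b_1,b_2,b_3)$ and by length. Put $\omega=z_2^*z_3$. The homogeneous component containing $Y_1\omega$ has length four and degree zero. It has the basis
$$
\nu=z_1^*z_1\omega=(Y_1-q^2Y_2)\omega,\qquad\nu'=z_1z_1^*\omega=(Y_1-Y_2)\omega,\qquad Y_3\omega .
$$
For each of the three roots of $\lambda^3=q^{-1}$, let $\tau^\lambda$ be the functional which vanishes on all other components and satisfies
$$
\tau^\lambda(\nu)=1,\qquad\tau^\lambda(\nu')=q^2\lambda,\qquad\tau^\lambda(Y_3\omega)=0 .
$$
We claim that
\begin{equation}\label{twisted}
\tau^\lambda(ab)=\lambda^{\deg a}\,\tau^\lambda(ba)
\end{equation}
for all homogeneous $a$. It suffices to take for $a$ a generator, and for $b$ a basis element of the complementary component. The following table lists all cases. The products are computed from \eqref{rel} modulo $\C Y_3\omega$, and $h=1,2,3$.
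$$
\begin{array}{c|c|c|c|c}
a&\deg a&b&ab&ba\\ \hline
x^{\pm1}&\pm12&x^{\mp1}Y_h\omega&Y_h\omega&q^{\pm4}Y_h\omega\\
z_1&1&z_1^*\omega&\nu'&q^2\nu\\
z_1^*&-1&z_1\omega&\nu&q^{-2}\nu'\\
z_2&3&z_2^*\omega&Y_2\omega&qY_2\omega\\
z_2^*&-3&Y_hz_3&Y_h\omega&q^{-1}Y_h\omega\\
z_3&3&Y_hz_2^*&q^{-1}Y_h\omega&Y_h\omega\\
z_3^*&-3&\omega z_3&0&0
\end{array}
$$
Each row satisfies \eqref{twisted}.

Put $\tau_s=\sum_\lambda\lambda^{s+1}\tau^\lambda$. Then $\tau_s(ab)=\tau_{s+\deg a}(ba)$, so $\tau(b):=\sum_s\tau_s(b_{ss})$ is a trace on $B$. Since $\sum\lambda=\sum\lambda^2=0$, we have $\tau_0=0$. Therefore $\tau$ vanishes on $BeB$ and descends to $\bar B$. On the other hand $\tau_2(\nu)=3q^{-1}$.

\subsection{Invertible elements}
The $(2,2)$ entry of $BeB$ is the ideal $I=\cT_{-2}\cT_2$ of $\cT_0$. It contains
$$
q\,(z_1z_2^*)(z_1^*z_3)=(Y_1-Y_2)\omega\qquad\text{and}\qquad(z_1^*)^2z_1^2=(Y_1-q^2Y_2)(Y_1-q^4Y_2).
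$$
The elements $Y_1$, $Y_2$ and $\omega$ commute, and $Y_1-q^2Y_2$ is a linear combination of $Y_1-Y_2$ and $Y_1-q^4Y_2$. Hence $\nu^2\in I$. So $g_\mu=1+\mu\nu\varepsilon_{22}$ is invertible in $\bar B$ for every $\mu\in\C$, with inverse $g_{-\mu}$.

Let $\delta$ be the derivation of $\bar B$ which multiplies length $l$ by $l$. Since $\tau$ is a trace, the formula $g\mapsto\tau(\mathrm{Tr}(g^{-1}\delta g))$ defines a homomorphism $K_1(\bar B)\to\C$. It vanishes on the image of $K_1(B^\circ)$, and it sends $g_\mu$ to $12q^{-1}\mu$. The cokernel of the first arrow in \eqref{K1seq} therefore maps onto $\C$. This cokernel embeds in $K_0(B_0)$, which is thus uncountable. \qed

\begin{thebibliography}{99}

\bibitem{ABC} P.~Ara, M.~Brustenga, G.~Corti\~nas, \emph{K-theory of Leavitt path algebras}, M\"unster J. Math. 2 (2009), 5--33.

\bibitem{Ar} F.~Arici, \emph{Gysin exact sequences for quantum weighted lens spaces}, arXiv:1610.00947.

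\bibitem{ABL} F.~Arici, S.~Brain, G.~Landi, \emph{The Gysin sequence for quantum lens spaces}, J. Noncommut. Geom. 9 (2015), 1077--1111; arXiv:1401.6788.

\bibitem{AKL} F.~Arici, J.~Kaad, G.~Landi, \emph{Pimsner algebras and Gysin sequences from principal circle actions}, J. Noncommut. Geom. 10 (2016), 29--64.

\bibitem{Ba} V.V.~Bavula, \emph{Generalized Weyl algebras and their representations}, St. Petersburg Math. J. 4 (1993), 71--92.

\bibitem{BF} T.~Brzezi\'nski, S.A.~Fairfax, \emph{Notes on quantum weighted projective spaces and multidimensional teardrops}, J. Geom. Phys. 93 (2015), 1--10.

\bibitem{BS} T.~Brzezi\'nski, W.~Szyma\'nski, \emph{The $C^*$-algebras of quantum lens and weighted projective spaces}, J. Noncommut. Geom. 12 (2018), 195--215.

\bibitem{CT} D.-C.~Cisinski, G.~Tabuada, \emph{Non-connective K-theory via universal invariants}, Compos. Math. 147 (2011), 1281--1320.

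\bibitem{CHW} G.~Corti\~nas, C.~Haesemeyer, C.~Weibel, \emph{K-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. 21 (2008), 547--561.

\bibitem{DL} F.~D'Andrea, G.~Landi, \emph{Quantum weighted projective and lens spaces}, Commun. Math. Phys. 340 (2015), 325--353.

\bibitem{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem{Ex} R.~Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner--Voiculescu exact sequence}, J. Funct. Anal. 122 (1994), 361--401.

\bibitem{GZ} T.~Gotfredsen, S.E.~Zegers, \emph{On the classification and description of quantum lens spaces as graph algebras}, arXiv:2202.00400.

\bibitem{Gu} J.~Gubeladze, \emph{Toric varieties with huge Grothendieck group}, Adv. Math. 186 (2004), 117--124.

\bibitem{GV} J.~Guti\'errez, C.~Valqui, \emph{Bivariant K-theory of generalized Weyl algebras}, J. Noncommut. Geom. 14 (2020).

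\bibitem{HS02} J.H.~Hong, W.~Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Commun. Math. Phys. 232 (2002), 157--188.

\bibitem{HS03} \bysame, \emph{Quantum lens spaces and graph algebras}, Pacific J. Math. 211 (2003), 249--263.

\bibitem{Hu} T.~H\"uttemann, \emph{The ``fundamental theorem'' for the higher algebraic K-theory of strongly $\Z$-graded rings}, Doc. Math. 26 (2021).

\bibitem{Ke} B.~Keller, \emph{On differential graded categories}, in: Proc. ICM Madrid, Vol.~II, Eur. Math. Soc., 2006, 151--190.

\bibitem{LT} M.~Land, G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.

\bibitem{MNW} T.~Masuda, Y.~Nakagami, J.~Watanabe, \emph{Noncommutative differential geometry on the quantum $SU(2)$, I: an algebraic viewpoint}, K-Theory 4 (1990), 157--180.

\bibitem{Ne} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

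\bibitem{Pu} I.~Putnam, \emph{An excision theorem for the K-theory of $C^*$-algebras}, J. Operator Theory 38 (1997), 151--171.

\bibitem{St} J.~Stienstra, \emph{Operations in the higher K-theory of endomorphisms}, in: Current Trends in Algebraic Topology, CMS Conf. Proc. 2, Amer. Math. Soc., 1982.

\bibitem{Su} A.A.~Suslin, \emph{On the K-theory of local fields}, J. Pure Appl. Algebra 34 (1984), 301--318.

\bibitem{VS} L.~Vaksman, Ya.~Soibelman, \emph{The algebra of functions on the quantum group $SU(n+1)$ and odd-dimensional quantum spheres}, Leningrad Math. J. 2 (1991), 1023--1042.

\bibitem{We81} C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, in: Lecture Notes in Math. 854, Springer, 1981, 466--493.

\bibitem{We13} \bysame, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
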